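# Medium-induced radiation in non-Abelian instability fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard probes of an anisotropic quark-gluon plasma feel both short random kicks and the coherent fields of plasma instabilities. We treat the two together for any number of colors, and to all orders in the strength and space-time variation of the coherent field. Within the collinear two-scale description of the plasma, we prove that photon emission and jet splitting rates stay within a factor $1+\kappa$ of their values without that field. Here $\kappa$ is an explicit multiple of the mean square Lorentz force. This bounds the error made by subtracting instability poles. We also derive the exact high-energy limit, in which the coherent field only shifts the jet quenching parameter and synchrotron scaling is absent.

## 1. Introduction

The quark-gluon plasma (QGP) formed in heavy-ion collisions expands rapidly, and its momentum distribution is anisotropic for much of its life. Jets and photons can record this departure from equilibrium. To use them in this way one needs reliable emission rates in an anisotropic medium.

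At weak coupling $g$, the plasma contains quasiparticles of energy $\Lambda$ and fluctuating gluon fields at the scale $g\Lambda$. Repeated kicks from these fields induce collinear splitting over a time $\Delta t\sim1/g^2\Lambda$. Their interference gives the Landau-Pomeranchuk-Migdal (LPM) effect [1–3]. An anisotropy $\xi$ adds Weibel instabilities [4], with wave numbers $k\sim\xi^{1/2}g\Lambda$ and growth rates $\gamma\sim\xi^{3/2}g\Lambda$ [5]. These fields stay coherent over many kicks, so ladder diagrams alone do not describe them.

Hauksson, Jeon and Gale [6, 7] separated the two kinds of field and obtained finite rates by subtracting the instability poles from the collision kernel. They showed that an Abelian coherent field drops out of the rate at the first two orders in $k\Delta t$. They left the non-Abelian case open, and stated in Ref. [6] that the cancellation fails at large $N_c$. The subtracted kernel has since been evaluated [8]. Radiation has also been computed for anisotropic kernels, with the coherent field omitted [9, 10].

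Other work keeps the coherent field. Zakharov treated an Abelian field together with multiple scattering [11]. Radiation in non-Abelian fields without kicks is known for a constant field [12] and for independent color domains [13]. The closest non-Abelian study with both ingredients is Ref. [14]. It finds numerically, in a layered field, that color exchange with the medium reduces the field's contribution to momentum broadening. It does not compute radiation.

Here we treat radiation with both ingredients and with full $SU(N_c)$ color. Our main result, Eq. (12), is a two-sided bound on the rate. It requires no expansion in $k\Delta t$, in the field strength or in $1/N_c$, and the coherent field need not be Gaussian. Our second result, Eq. (20), is the exact rate at high energy.

## 2. Color relaxation in an unstable plasma

We first need an equation that sums both kinds of interaction. A parent of energy $E$ splits into daughters 1 and 2 with energy fractions $z$ and $1-z$. Their transverse positions are
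$$\mathbf x_1=\mathbf X+(1-z)\mathbf b,\qquad \mathbf x_2=\mathbf X-z\mathbf b .$$
The parent in the conjugate amplitude is a third line, at $\mathbf x_3$, in the conjugate representation. Line $i$ has generators $T_i^a$, Casimir $C_i$ and asymptotic mass $m_i$, with $T_i^a=0$ for a photon. This covers $g\to gg$, $q\to gq$, $g\to q\bar q$, $q\to\gamma q$, $\gamma\to q\bar q$ and their inverses. We write
$$\mu=z(1-z)E,\qquad m^2=(1-z)m_1^2+zm_2^2-z(1-z)m_3^2,\qquad d_A=N_c^2-1 .$$
We assume $m^2\ge0$, so that the parent cannot decay without interacting.

At leading order in the emission angle, each line obeys a two-dimensional Schrödinger equation [2, 12]. The potential is $g$ times the component of the gauge field along the light-like direction of motion. As usual, the transverse components are gauged away and the force from the longitudinal magnetic field, which is suppressed by the angle, is dropped. Following Ref. [6], we split the potential into a fluctuating part $\mathcal A^a$ and a coherent part $A^a$. We make three assumptions.

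(i) The fluctuating part is Gaussian with zero mean, is independent of $A$, and obeys
$$\langle \mathcal A^a(t,\mathbf x)\mathcal A^c(t',\mathbf y)\rangle=\delta^{ac}\delta(t-t')D(\mathbf x-\mathbf y),\qquad D(\mathbf x)=\int_{\mathbf q}\mathcal C(\mathbf q)\,e^{i\mathbf q\cdot\mathbf x}, \tag{1}$$
where $\int_{\mathbf q}=\int d^2q/(2\pi)^2$. The kernel $\mathcal C\ge0$ is even and may be anisotropic. Modes below the separation scale belong to $A$, so $D_0=D(0)>0$ is finite.

(ii) The coherent part is drawn from any stationary ensemble whose Lorentz force $\mathbf F^a=-\nabla A^a$ is statistically homogeneous, with finite
$$\mathcal F^2=\langle\mathbf F^a\cdot\mathbf F^a\rangle/d_A . \tag{2}$$
Growing fields are reduced to this case in Section 3.

(iii) As in kinetic theory, the parents are averaged over color and uniformly over a cell of transverse phase space. Concretely, $\mathbf X$ and $\mathbf x_3$ lie on a finite grid of spacing $h$, and the parent density matrix is proportional to the identity. The kinetic energy $\mathbf P^2/2E$ is a real symmetric finite-difference matrix $K$ of any fixed order. The separation $\mathbf b$ stays continuous, and our bound will not depend on the grid. A single site gives the straight-line parent commonly used for soft gluon emission.

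The splitting vertex is $s=\nabla\delta^2(\mathbf b)\,\delta_{\mathbf X\mathbf x_3}|S\rangle$, where $|S\rangle$ is a normalized color singlet of the three lines. Let $U_{12}$ and $U_3$ propagate the pair and the parent. Regarding $s$ as a map from parent states to pair states, define
$$\Psi(t)=\int_{-\infty}^t dt'\,\big\langle U_{12}(t,t')\,s\,U_3^\dagger(t,t')\big\rangle_{\mathcal A}.$$
By Eq. (1), the kicks in a step $dt$ are independent of the past, and their average effect is a factor $1-\Gamma dt$ with
$$\Gamma=\frac12\sum_{i,j=1}^3D(\mathbf x_i-\mathbf x_j)\,T_i^aT_j^a . \tag{3}$$
Hence
$$(\Gamma+\mathcal L)\Psi=s,\qquad \mathcal L=\partial_t+i(H_0+W+H_{\rm cm}), \tag{4}$$
where
$$\begin{aligned}
H_0&=\frac{m^2-\nabla_{\mathbf b}^2}{2\mu},\qquad W=\sum_{i=1,2}\big[A^a(t,\mathbf x_i)-A^a(t,\mathbf X)\big]T_i^a,\\
H_{\rm cm}&=K_{\mathbf X}-K_{\mathbf x_3}+A^a(t,\mathbf X)(T_1^a+T_2^a)+A^a(t,\mathbf x_3)T_3^a .
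\end{aligned}$$
For Gaussian $A$, expanding Eq. (4) generates the crossed diagrams of Ref. [6] with their full color factors. Apart from occupation factors, the emission rate is [2, 10]
$$\frac{dI}{dt\,dz}=\frac{\alpha P(z)}{\mu^2}\,R,\qquad R=\mathrm{Re}\,\langle s,\Psi\rangle , \tag{5}$$
with $P$ the splitting function and $\alpha$ the coupling at the vertex.

The inner product in Eq. (5) integrates over $\mathbf b$ and sums over color, sites and the vector index. It is divided by the number of sites and averaged over $A$. Stationarity then makes $\partial_t$, and therefore $\mathcal L$, anti-Hermitian. To define all expressions, we smear $\delta^2(\mathbf b)$ over a small disk and add a constant $\eta>0$ to $\Gamma$. At the end we remove first $\eta$ and then the smearing.

On singlets with $\mathbf x_3=\mathbf X$, Eq. (3) is the usual collision term
$$\Gamma_S(\mathbf b)=\sum_{i<j}c_{ij}\big[D_0-D(\mathbf x_i-\mathbf x_j)\big],\qquad c_{12}=\tfrac12(C_1+C_2-C_3)\ \text{and cyclic}. \tag{6}$$
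The coherent field leads out of this sector, since $W|S\rangle$ is in the adjoint representation.

A classical example suggests why this matters. A fixed charge under a constant force $F$ acquires $p^2=F^2t^2$. If the sign of the charge flips randomly, with correlation $e^{-\gamma_c|t|}$, then $\langle p^2\rangle\to2F^2t/\gamma_c$ instead. This is the mechanism studied in Ref. [14]. For coincident lines, Eq. (3) damps adjoint states at the color relaxation rate $\gamma_c=N_cD_0/2$, familiar from Ref. [15].

We need damping at all separations. We claim that, for every position of the three lines,
$$\Gamma\ \ge\ \gamma_*\equiv\tfrac12(N_c-1)D_0\qquad\text{on all non-singlet states.} \tag{7}$$

To prove this, use generators $E_{mn}=E_{nm}^\dagger$ satisfying
$$T_i^aT_j^a=\tfrac12\sum_{m,n}E^{(i)}_{mn}E^{(j)}_{nm},\qquad [E_{mn},E_{nm}]=E_{mm}-E_{nn}.$$
Put $J_{mn}=\sum_ie^{i\mathbf q\cdot\mathbf x_i}E^{(i)}_{mn}$. Since $\mathcal C$ is even,
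$$\Gamma=\frac18\int_{\mathbf q}\mathcal C(\mathbf q)\sum_{m,n}\{J_{mn},J_{mn}^\dagger\},\qquad [J_{mn},J_{mn}^\dagger]=\sum_i\big(E^{(i)}_{mm}-E^{(i)}_{nn}\big). \tag{8}$$
Thus $\Gamma\ge0$. The positions have dropped out of the commutator, which measures total color.

Because $\Gamma$ commutes with total color, each non-singlet eigenvalue is attained on a highest-weight vector. Its weight $\lambda_1\ge\dots\ge\lambda_{N_c}$ consists of integers with zero sum, since the three lines carry no net quark number. The weight is nonzero, so $\lambda_1-\lambda_{N_c}\ge2$. Using $\langle\{J,J^\dagger\}\rangle\ge|\langle[J,J^\dagger]\rangle|$ in Eq. (8), we find
$$\langle\Gamma\rangle\ge\frac{D_0}{4}\sum_{m<n}(\lambda_m-\lambda_n)\ge\frac{D_0}{4}(N_c-1)(\lambda_1-\lambda_{N_c})\ge\gamma_* .$$
The middle step keeps only the pairs with $m=1$ or $n=N_c$. This proves Eq. (7).

## 3. Medium-induced bremsstrahlung in a non-Abelian background

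We now compare $R$ with the rate $R_0$ that is obtained when the coherent field is discarded. For $A=0$, Eq. (4) reduces to the standard LPM equation [3] in impact-parameter space,
$$(\Gamma_S+iH_0)\mathbf f=\nabla\delta^2(\mathbf b),\qquad R_0=\int d^2b\,\Gamma_S|\mathbf f|^2 . \tag{9}$$
Choose any $\rho,\ell>0$ such that
$$\Gamma_S(\mathbf b)\ge\rho\min(b^2,\ell^2)\quad\text{for all }\mathbf b,\qquad \mu\rho\ell^4+\tfrac12m^2\ell^2\ge1 . \tag{10}$$
For the best choice, $\ell$ is the transverse size of the pair at formation, and $\rho$ is of the order of the jet quenching parameter at that size.

Such a choice always exists. Indeed,
$$\Gamma_S=\frac12\int_{\mathbf q}\mathcal C(\mathbf q)\sum_a\Big\|\sum_ie^{i\mathbf q\cdot\mathbf x_i}T_i^a|S\rangle\Big\|^2$$
is continuous and is positive for $\mathbf b\ne0$. It is bounded below by a multiple of $b^2$ near the origin, by Fatou's lemma, and it tends to a positive constant at infinity. So Eq. (10) can be met by taking $\ell$ large.

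Define
$$\kappa=\frac{4c_z^2\,\mathcal F^2}{\gamma_*\,\rho},\qquad c_z=(1-z)\sqrt{C_1}+z\sqrt{C_2}. \tag{11}$$
Our main result is that, under assumptions (i)–(iii), for every channel, energy and $N_c\ge2$,
$$\boxed{\ \frac{R_0}{1+\kappa}\ \le\ R\ \le\ (1+\kappa)\,R_0\ } \tag{12}$$
The proof has three steps, each valid with the regulators in place.

*Variational bounds.* We adapt the dual variational principles used for convection-diffusion problems [16]. Write $\|\Phi\|_\pm^2=\langle\Phi,\Gamma^{\pm1}\Phi\rangle$. Since $\mathcal L$ is anti-Hermitian, $R=\|\Psi\|_+^2$. For any trial state $\Phi$,
$$\begin{aligned}
\|\Phi\|_+^2+\|s-\mathcal L\Phi\|_-^2-R&=\|s+(\Gamma-\mathcal L)\Phi-\Gamma\Psi\|_-^2\ \ge0,\\
R-2\,\mathrm{Re}\langle s,\Phi\rangle+\|\Phi\|_+^2+\|\mathcal L\Phi\|_-^2&=\|(\Gamma-\mathcal L)\Phi-\Gamma\Psi\|_-^2\ \ge0 .
\end{aligned} \tag{13}$$
To check both identities, expand the right-hand sides and use $\mathrm{Re}\langle\Phi,\mathcal L\Phi\rangle=0$ and $\langle(\Gamma-\mathcal L)\Phi,\Psi\rangle=\langle\Phi,s\rangle$.

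*Trial states.* Take $\Phi=\boldsymbol\phi(\mathbf b)\,\delta_{\mathbf X\mathbf x_3}|S\rangle$, independent of time and of $A$. Then $H_{\rm cm}\Phi=0$, because $K$ commutes with the identity matrix and $|S\rangle$ has no total color. Thus $\mathcal L\Phi=iH_0\Phi+iW\Phi$. The first term is a singlet, like $s$, and the second is adjoint. They are therefore orthogonal in both norms.

The adjoint term contributes $\int d^2b\,V|\boldsymbol\phi|^2$ to Eq. (13), where $V(\mathbf b)$ is the average of $\langle S|W\Gamma^{-1}W|S\rangle$ over sites and fields. We have $\langle S|T_i^aT_i^c|S\rangle=\delta^{ac}C_i/d_A$, and each potential difference in $W$ is a line integral of the force. The triangle inequality then bounds the root mean square of $W|S\rangle$ by $c_z\mathcal Fb$. By Eq. (7),
$$0\le V(\mathbf b)\le c_z^2\mathcal F^2b^2/\gamma_* . \tag{14}$$

Now write $\mathbf f=\mathbf u+i\mathbf w$ with $\mathbf u,\mathbf w$ real. Equation (9) becomes
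$$\Gamma_S\mathbf u-H_0\mathbf w=\nabla\delta^2,\qquad H_0\mathbf u=-\Gamma_S\mathbf w .$$
In the first line of Eq. (13), choose $\boldsymbol\phi=i\mathbf w$. The singlet part of $s-\mathcal L\Phi$ is then $\Gamma_S\mathbf u$, so $R\le R_0+\int V\mathbf w^2$. In the second line, choose $\boldsymbol\phi=\beta\mathbf u$ with $\beta$ real. This gives $R\ge2\beta R_0-\beta^2(R_0+\int V\mathbf u^2)$. Optimizing over $\beta$, we obtain
$$\frac{R_0^2}{R_0+\int d^2b\,V\mathbf u^2}\ \le\ R\ \le\ R_0+\int d^2b\,V\mathbf w^2 . \tag{15}$$
These bounds can be evaluated from the solution of the ordinary LPM equation.

*Size of the pair.* It remains to bound $\int b^2|\mathbf f|^2$. This takes an argument because $\Gamma_S$ saturates at large $b$. Let $\psi=\max(b-\ell,0)$, which vanishes on the smeared source. Multiply Eq. (9) by $\psi^2\mathbf f^*$ and integrate by parts. There is no boundary term, since $\mathbf f$ decays exponentially where $\Gamma_S$ approaches its positive limit. The result is
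$$\int\psi^2\Gamma_S|\mathbf f|^2+\frac{i}{2\mu}\int\psi^2\big(|\nabla\mathbf f|^2+m^2|\mathbf f|^2\big)=-\frac i\mu\int\psi\,f_j^*\,\nabla\psi\cdot\nabla f_j .$$
The sum of the real and imaginary parts is at most $\sqrt2$ times the modulus. With $\|\cdot\|$ the unweighted norm, it is therefore at most
$$\frac{\sqrt2}{\mu}\|\psi\nabla\mathbf f\|\,\|\mathbf f\,\nabla\psi\|\le\frac1{2\mu}\|\psi\nabla\mathbf f\|^2+\frac1\mu\int_{b>\ell}|\mathbf f|^2 .$$
The gradient terms cancel. Since $\Gamma_S\ge\rho\ell^2$ for $b>\ell$,
$$\Big(\rho\ell^2+\frac{m^2}{2\mu}\Big)\|\psi\mathbf f\|^2\le\frac{R_0}{\mu\rho\ell^2}.$$
The second condition in Eq. (10) now gives $\|\psi\mathbf f\|^2\le R_0/\rho$. The first gives $\|\min(b,\ell)\mathbf f\|^2\le R_0/\rho$. As $b=\psi+\min(b,\ell)$,
$$\int d^2b\,b^2|\mathbf f|^2\le4R_0/\rho . \tag{16}$$
Equations (14)–(16) prove Eq. (12).

The bound also covers a field that is switched on and grows. Repeat its history, of any finite duration, with an arbitrarily long period and a uniformly random time offset. This ensemble is stationary, and its $\kappa$ is the time average of the instantaneous value $\kappa(t)$. Equation (12) implies $|R-R_0|\le\kappa R_0$. Multiplying by the period bounds the change in the number of emissions per repetition,
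$$\Big|\Delta\frac{dI}{dz}\Big|\le\frac{dI_0}{dt\,dz}\int dt\,\kappa(t). \tag{17}$$
No condition on the growth rate is needed, and only the equal-time correlator of the force enters.

We can now compare with Ref. [6]. A coherent potential that exerts no transverse force has no effect, whatever its amplitude and time dependence. In that case $W=0$, so this holds in the Abelian theory too.

For a general field and $E\sim\Lambda$, we have $\gamma_*\sim g^2\Lambda$ and $\rho\sim g^4\Lambda^3$ up to logarithms. With $\mathcal F\sim kA$, where $A$ includes the coupling,
$$\kappa\sim g^2\,(A\Delta t)^2\,(k\Delta t)^2 .$$
At any fixed $A\Delta t$ and $k\Delta t$ the relative correction is thus at most of order $g^2$. At leading order in the coupling, the cancellation found in Ref. [6] therefore extends to all orders in $k\Delta t$ and to every $SU(N_c)$. Under assumptions (i)–(iii) it also holds at large $N_c$, contrary to the statement made there without derivation.

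The error of the pole subtraction can be expressed through the energy density $\varepsilon$ of the discarded fields, since $\mathcal F^2\le4g^2\varepsilon/d_A$. This gives $\kappa\lesssim\varepsilon/g^4\Lambda^4$. We can estimate $\varepsilon$ by power counting. At early times $\varepsilon\sim\Lambda k^3e^{2\gamma t}$, so $\kappa\lesssim\xi^{3/2}e^{2\gamma t}/g$. At non-Abelian saturation $\varepsilon\sim k^4/g^2$ [5], so $\kappa\lesssim(\xi/g)^2$. On this counting, the subtraction is accurate for $\xi\ll g$ even after the instabilities have become nonlinear.

## 4. Energetic jets in a non-Abelian background

Finally we consider $\mu\to\infty$, with $z$ and the medium fixed. A constant field alone gives a synchrotron rate $dI/dt\,dz\propto\mu^{-1/3}$ [12], while kicks alone give $\mu^{-1/2}$ up to logarithms. One might therefore expect the field to dominate at high energy.

Equation (12) excludes this. A pair $(\rho,\ell)$ that obeys Eq. (10) continues to do so as $\mu$ grows, so $R/R_0$ stays bounded. If the kernel has a Coulomb tail, then $\Gamma_S/b^2$ diverges logarithmically at small $b$. One can then let $\rho\to\infty$, and $R/R_0\to1$.

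When the jet quenching parameter per unit Casimir,
$$\hat q_{jk}=\int_{\mathbf q}\mathcal C(\mathbf q)\,q_jq_k,$$
is finite, the limit is nontrivial and we can find it exactly. Assume that $\mathbf F$ and its transverse gradient are bounded. Let $U^{ac}$ be the adjoint Wilson line of $A$ at fixed $\mathbf X$, and define
$$\mathbf G^a(t)=\int_0^\infty d\tau\,e^{-\gamma_c\tau}U^{ac}(t,t-\tau)\mathbf F^c(t-\tau),\qquad Q_{jk}=\frac{F_j^aG_k^a+F_k^aG_j^a}{d_A}. \tag{18}$$
We assume that long time averages of $Q$ converge in mean square, uniformly in $\mathbf X$, to a single non-random matrix $\hat q^{\rm coh}=\langle Q\rangle$. With $D_t$ the covariant derivative, $(D_t+\gamma_c)\mathbf G=\mathbf F$. Stationarity then gives
$$\hat q^{\rm coh}_{jk}=\frac{2\gamma_c}{d_A}\langle G_j^aG_k^a\rangle=\frac1{d_A}\int_{-\infty}^\infty d\tau\,e^{-\gamma_c|\tau|}\big\langle F_j^a(\tau)U^{ac}(\tau,0)F_k^c(0)\big\rangle . \tag{19}$$
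Without the damping factor, this is the known expression for broadening in turbulent color fields (see Ref. [14]).

In this section we use units with $D_0=1$ and set $\ell=\mu^{-1/4}$. We take either a single site or a grid with $\ell^2\ll h\ll\ell$. In the latter case the parents' momentum spread exceeds the momentum gained during formation, while their transverse drift in that time tends to zero.

Let $R_h$ and $\mathbf f_h$ be the rate and the solution of Eq. (9) when $\Gamma_S$ is replaced by the oscillator potential $\Gamma_h$ below. Then, for any fixed strength of the coherent field,
$$\boxed{\ \lim_{\mu\to\infty}\frac{R}{R_h}=1,\qquad \Gamma_h=\tfrac12C_z\,\mathbf b\cdot(\hat q+\hat q^{\rm coh})\cdot\mathbf b\ } \tag{20}$$
where $C_z=(1-z)C_1+zC_2-z(1-z)C_3$.

To prove this we build an approximate solution with correctors, as in homogenization theory [17]. For a trial state with residual $r=(\Gamma+\mathcal L)\Phi-s$, we have $\|\Phi-\Psi\|_+^2=\mathrm{Re}\langle\Phi-\Psi,r\rangle$. The Cauchy-Schwarz inequality gives
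$$\big|\sqrt R-\|\Phi\|_+\big|\le\|r\|_- . \tag{21}$$

By scaling, $\mathbf f_h=(\mu/\ell)\hat{\mathbf f}(\mathbf b/\ell)$, where $\hat{\mathbf f}$ solves a fixed oscillator problem apart from a mass term $m^2\ell^2\to0$. As the gradient of an oscillator Green function, $\hat{\mathbf f}(\mathbf y)$ is smooth away from the origin, is $O(1/y)$ near it, and decays faster than any power. These properties are uniform in $\mu$. In particular $\sqrt{R_h}$ is of order $\mu\ell$, and we must make $\|r\|_-$ small on that scale.

Put $M^a=(1-z)T_1^a-zT_2^a$. Then $W=W_1+O(b^2)$, with $W_1=-\mathbf b\cdot\mathbf F^aM^a$. If $\Pi$ projects onto singlets, then $\Pi M^aM^c|S\rangle=\delta^{ac}(C_z/d_A)|S\rangle$.

Fix a small $\delta>0$. Let $0\le\theta\le1$ be a smooth function of $b/\ell$, equal to one on $[\delta,1/\delta]$ and zero outside $[\delta/2,2/\delta]$. Suppressing the factor $\delta_{\mathbf X\mathbf x_3}$, we take $\Phi=\mathbf f_h|S\rangle+\chi+\zeta$, with
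$$\begin{aligned}
\chi&=i(\mathbf b\cdot\mathbf G^a)\,\theta\,\mathbf f_h\,M^a|S\rangle,\qquad
\zeta=-\frac{C_z}{2\ell^2}(\mathbf b\cdot Z\cdot\mathbf b)\,\theta\,\mathbf f_h|S\rangle,\\
Z(t)&=\ell^2\int_0^\infty d\tau\,e^{-\ell^2\tau}\big[Q(t-\tau)-\hat q^{\rm coh}\big].
\end{aligned} \tag{22}$$
The averaging assumption implies $Z\to0$ in mean square. At fixed $\delta$ we therefore have $\|\chi\|=O(\mu\ell)$ and $\|\zeta\|=o(\mu)$.

Using $(D_t+\gamma_c)\mathbf G=\mathbf F$ and $\partial_tZ=\ell^2(Q-\hat q^{\rm coh}-Z)$, one finds
$$\begin{aligned}
\Big(\partial_t+iA^a(t,\mathbf X)\sum_iT_i^a+\gamma_c\Big)\chi&=-iW_1\theta\,\mathbf f_h|S\rangle,\\
i\Pi W_1\chi+\partial_t\zeta&=\tfrac12C_z\,\mathbf b\cdot(\hat q^{\rm coh}+Z)\cdot\mathbf b\;\theta\,\mathbf f_h|S\rangle .
\end{aligned}$$
The residual is thus the sum of four terms,
$$\begin{aligned}
r_1&=\big(\Gamma_S-\tfrac12C_z\,\mathbf b\cdot\hat q\cdot\mathbf b\big)\mathbf f_h|S\rangle,\\
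r_2&=(1-\theta)\big(iW_1-\tfrac12C_z\,\mathbf b\cdot\hat q^{\rm coh}\cdot\mathbf b\big)\mathbf f_h|S\rangle,\\
r_3&=i(W-W_1)\mathbf f_h|S\rangle+(\Gamma-\gamma_c+iH_0)\chi+i(1-\Pi)W\chi+iW\zeta,\\
r_4&=i\Pi(W-W_1)\chi+\tfrac12C_z(\mathbf b\cdot Z\cdot\mathbf b)\theta\,\mathbf f_h|S\rangle+(\Gamma_S+iH_0)\zeta+i[K,\chi+\zeta].
\end{aligned} \tag{23}$$
We estimate them in turn.

1. The bracket in $r_1$ is $O(b^2)$ everywhere and $o(b^2)$ as $b\to0$. Also $\Gamma_S\ge{\rm const}\cdot\min(b^2,1)$. Dominated convergence gives $\|r_1\|_-=o(\mu\ell)$.

2. The same lower bound on $\Gamma_S$, together with Eq. (7), gives
$$\|r_2\|_-^2\le{\rm const}\int d^2b\,(1-\theta)^2b^2(1+b^2)|\mathbf f_h|^2\le{\rm const}\cdot\delta^2\mu^2\ell^2,$$
with constants independent of $\delta$ and $\mu$.

3. The term $r_3$ has no singlet part. Acting on $\chi$, each of $\Gamma-\gamma_c$ and $H_0$ gives a factor $O(\ell^2)$. Acting on $\chi$ or $\zeta$, $W$ gives a factor $O(\ell)$. Since $\|b^2\mathbf f_h\|=O(\mu\ell^2)$, we get $\|r_3\|=o(\mu\ell)$. By Eq. (7), $\|r_3\|_-=o(\mu\ell)$.

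4. The first three terms of $r_4$ have norm $o(\mu\ell^2)$ by the same counting. The matrix $K$ has range $O(h)$ and entries $O(1/Eh^2)$. The $\mathbf X$ derivatives of $\mathbf G$ and $Z$ are bounded, because that of $U$ grows at most linearly in $\tau$. The commutator therefore has norm $O(\mu/Eh)=o(\mu\ell^2)$. On the support of $r_4$, $b$ is of order $\ell$ and $|\mathbf x_3-\mathbf X|\ll\ell$. There $\Gamma$ equals $\tfrac12C_z\mathbf b\cdot\hat q\cdot\mathbf b+o(\ell^2)$ on singlets and obeys Eq. (7) otherwise, so $\Gamma\ge{\rm const}\cdot\delta^2\ell^2$. Hence $\|r_4\|_-=o(\mu\ell)$.

It remains to evaluate $\|\Phi\|_+$. Its singlet and adjoint parts are orthogonal, and $\Gamma\to\gamma_c$ on $\chi$. Using the first form of Eq. (19),
$$\|\Phi\|_+^2=\frac{C_z}2\int d^2b\;\mathbf b\cdot\big(\hat q+\theta^2\hat q^{\rm coh}\big)\cdot\mathbf b\,|\mathbf f_h|^2+o(\mu^2\ell^2)=R_h\big[1+O(\delta^2)+o(1)\big].$$
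Equation (21) now gives $\limsup_{\mu\to\infty}|\sqrt{R/R_h}-1|\le{\rm const}\cdot\delta$. Letting $\delta\to0$ proves Eq. (20).

The oscillator rate is known, including for anisotropic potentials [10]. If $\hat q+\hat q^{\rm coh}$ is isotropic, Eq. (20) becomes
$$\frac{dI}{dt\,dz}\simeq\frac{\alpha P(z)}{2\pi}\sqrt{\frac{C_z\,\mathrm{tr}\,(\hat q+\hat q^{\rm coh})}{\mu}} . \tag{24}$$
The same matrix $\hat q^{\rm coh}$ enters photon emission and every jet splitting channel.

For a constant force in the Cartan subalgebra, $\mathbf G=\mathbf F/\gamma_c$ and $\mathrm{tr}\,\hat q^{\rm coh}=2\mathcal F^2/\gamma_c$, as in the classical example of Section 2. If this force is weak and $\hat q$ is isotropic, the rate rises by the fraction $\mathcal F^2/(\gamma_c\,\mathrm{tr}\,\hat q)$. In the same limit one can take $\rho\to C_z\,\mathrm{tr}\,\hat q/4$, so this fraction equals $\kappa$ up to a numerical factor. The scaling of Eq. (12) is therefore attained. For forces that vary along the trajectory much faster than $\gamma_c$, Eq. (19) shows that the bound overestimates the effect.

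Both results rest on assumptions (i)–(iii). They concern rates integrated over the transverse momenta of the daughters. They also leave out any change that the coherent field makes to the kernel or to the quasiparticle distribution. Within this description, the LPM equation with subtracted poles can be used for jets and photons in an unstable QGP, with an error bounded by the energy density of the discarded fields.
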